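\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\len}{\operatorname{len}}

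\title[Patterson-Sullivan measures for arbitrary Anosov flows]{Patterson-Sullivan measures and leaf curvature for arbitrary Anosov flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Patterson-Sullivan construction on center-unstable leaves converges for every Anosov flow, transitive or not, and every H\"older potential. The renormalizing factor is $(\sigma-h)^k$, where $k$ is the length of the longest chain of basic sets of maximal pressure seen by the leaf. We identify the limit, which for the zero potential is a linear combination of restrictions of a Hausdorff measure. The result does not extend to all weak expanding foliations: we give a minimal one, associated to a dominated splitting of an Anosov flow, for which no renormalization converges on a generic leaf. We also show that the leaves of any weak expanding foliation carry metrics of pinched negative curvature, with optimal constants. As a corollary of the convergence theorem, an Anosov flow is transitive if and only if its stable and unstable Hamenst\"adt metrics are all Ahlfors regular.
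\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In negative curvature the Patterson-Sullivan measures are obtained by damping a measure on the universal cover exponentially and letting the rate of damping decrease to its critical value. They give the unstable conditionals of the measure of maximal entropy and, when a potential is included, of the other equilibrium states \cite{PPS}. For a general Anosov flow there is no negatively curved universal cover to work in, and the leaf measures have traditionally been built by other means \cite{Mar,BM,Hay,CPZ}.

Butler \cite{But} recently showed that a center-unstable leaf can serve as a substitute. He proved that the universal covers of these leaves are Gromov hyperbolic, and that the same holds for the leaves of any weak expanding foliation \cite[Theorem 1.1]{But}. For transitive Anosov flows he then carried out the Patterson-Sullivan construction in the leaf \cite[Theorem 1.3]{But}. His proof extracts limits along subsequences and shows that they are uniformly equivalent to the Hausdorff measure of the Hamenst\"adt metric of \cite{Ham,Has}. Our goal is to find out how far this construction extends. We show that it converges for all Anosov flows and that it can diverge for weak expanding foliations.

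We now give precise statements. Throughout, $f^t$ is a flow on a closed connected manifold $M$ with nowhere vanishing generator $\dot f$, and $E^c=\R\dot f$. Let $\W^u$ be an invariant foliation whose tangent bundle $E^u$ satisfies
\begin{equation}\label{expansion}
C^{-1}e^{at}\|v\|\le \|Df^tv\|\le Ce^{At}\|v\|\qquad (v\in E^u,\ t\ge0)
\end{equation}
for some $C\ge 1$ and $0<a\le A$, and suppose that $E^{cu}=E^u\oplus E^c$ is tangent to a foliation $\W^{cu}$. We call $\W^{cu}$ a \emph{weak expanding foliation} if the flow is $C^3$ and $\W^u$ has uniformly $C^3$ leaves. The basic example is the center-unstable foliation of an Anosov flow. A continuous metric on $E^{cu}$ is \emph{admissible} if $\dot f$ has unit length and is orthogonal to $E^u$. Any two such metrics are biLipschitz equivalent. The universal cover of $\W^{cu}(x)$ is $\X_x=\W^u(x)\times\R$, with covering map $(y,t)\mapsto f^ty$.

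Our first theorem replaces Gromov hyperbolicity by pinched negative curvature. By its second assertion the constants are optimal for every flow.

\begin{thm}\label{thm:curvature}
Let $\W^{cu}$ be a weak expanding foliation satisfying \eqref{expansion} and let $0<\e<a$. There is an admissible metric, $C^2$ along the leaves, for which all sectional curvatures of all leaves lie in $[-(A+\e)^2,-(a-\e)^2]$. Conversely, if an admissible metric that is $C^2$ along the leaves has curvatures in $[-A_*^2,-a_*^2]$, with $0<a_*\le A_*$, then \eqref{expansion} holds with the exponents $a_*$ and $A_*$.
\end{thm}

\begin{cor}\label{cor:hadamard}
The universal cover of a smooth closed Riemannian manifold with Anosov geodesic flow is biLipschitz diffeomorphic to a Hadamard manifold of pinched negative curvature.
\end{cor}

This strengthens \cite[Corollary 1.2]{But}. The new metric need not be invariant under deck transformations, so we do not obtain a negatively curved metric on the closed manifold.

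We turn to the Patterson-Sullivan construction. Let $f^t$ be a $C^1$ Anosov flow. We fix a continuous metric for which $E^u\oplus E^c\oplus E^s$ is orthogonal, $\|\dot f\|=1$, \eqref{expansion} holds with $C=1$, and $E^s$ is not expanded in forward time. Let $\varphi:M\to\R$ be H\"older continuous and set $\Phi_t(y)=\int_0^t\varphi(f^sy)\,ds$. With $\mu_x$ the Riemannian volume of $\X_x$, define
\begin{equation}\label{sigma def}
d\mu_{\sigma,x}(y,t)=e^{\Phi_t(y)-\sigma t}\,d\mu_x(y,t).
\end{equation}
We regard this as a measure on $\bar\X_x=\W^u(x)\times(-\infty,\infty]$, and we identify the boundary $\{t=\infty\}$ with $\W^u(x)$. For $\varphi=0$ these are the measures of \cite{But}, and $\bar\X_x$ is the topological space underlying the completed uniformization used there. Convergence of measures always means convergence against compactly supported continuous functions.

The answer is expressed through Smale's order on the basic sets of the flow. For distinct basic sets we write $\La\succ\La'$ if $\W^u(\La)$ meets $\W^s(\La')$. Let $P(\La)$ be the pressure of $\varphi$ on $\La$. Given $x\in M$, set
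\[
\I=\{\La:\W^s(\La)\cap\W^u(x)\neq\emptyset\},\qquad h=\max_{\La\in\I}P(\La),
\]
and call $\La\in\I$ \emph{critical} if $P(\La)=h$. Let $k$ be the largest length of a chain $\La_1\succ\dots\succ\La_k$ of critical sets, and let $\J$ be the collection of first terms $\La_1$ of the chains of that length.

A \emph{system} is a family $\nu$ of positive Radon measures, one on each unstable leaf in $\A=\overline{\W^{cu}(x)}$. It is \emph{continuous} if, in foliation charts, the measure on a plaque depends continuously on the plaque. It is \emph{conformal} if
\begin{equation}\label{conformal}
\nu(E)=\int_{f^tE}e^{\Phi_t(f^{-t}y)-ht}\,d\nu(y)
\end{equation}
for all $t$ and all Borel subsets $E$ of leaves. Lastly, the \emph{Hamenst\"adt metric} on an unstable leaf is $\rho(y,z)=e^{-at}$, where $t$ is the time at which $f^ty$ and $f^tz$ are at distance $1$ in their leaf.

\begin{thm}\label{thm:PS}
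Let $f^t$ be any $C^1$ Anosov flow, let $\varphi$ be H\"older continuous, and let $x\in M$. Then $\mu_{\sigma,x}$ is locally finite on $\bar\X_x$ if and only if $\sigma>h$, and
\[
\lim_{\sigma\downarrow h}\,(\sigma-h)^k\mu_{\sigma,x}=\sum_{\La\in\J}\nu_\La ,
\]
where each $\nu_\La$ is a nonzero Radon measure on the boundary $\W^u(x)$. Furthermore:
\begin{enumerate}
\item $\nu_\La$ belongs to a continuous conformal system carried by $\W^s(\La)$, and such a system is unique up to a constant factor.
\item If $\varphi=0$, then $\nu_\La$ is a constant multiple of the restriction to $\W^s(\La)$ of the $h/a$-dimensional Hausdorff measure $\HH$ of the Hamenst\"adt metric.
\end{enumerate}
\end{thm}

For a transitive flow we have $k=1$ and $\J=\{M\}$. When $\varphi=0$ the theorem then gives $(\sigma-h)\mu_{\sigma,x}\to c\HH$, and the proof shows that $c$ does not depend on $x$. For general $\varphi$ the limit is the system of leaf measures of the equilibrium state \cite{Hay,Cli}.

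New behavior appears without transitivity. The flow of Franks and Williams \cite{FW} has one repeller and one attractor, and a time change makes their entropies equal. On a leaf outside the attractor we then have $k=2$, and the limit is carried by the nowhere dense intersection of the leaf with the repeller. In particular the Ahlfors regularity on which the proof in \cite{But} rests can fail. We can say exactly when it holds.

\begin{cor}\label{cor:ahlfors}
Let $\varphi=0$. The Hamenst\"adt metric on $\W^u(x)$ is Ahlfors regular if and only if the critical members of $\I$ are exactly its minimal members, that is, its attractors. An Anosov flow is transitive if and only if the Hamenst\"adt metrics on all of its stable and unstable leaves are Ahlfors regular.
\end{cor}

\begin{rem}\label{rem:literature}
Convergence in the transitive case is close to known results. For mixing flows and $\varphi=0$ it can be derived from the asymptotics of Margulis \cite{Mar}. For smooth potentials it corresponds to the absence of a Jordan block at the first resonance, proved by Humbert \cite{Hum1}. To our knowledge the nontransitive case is new. The role of chains is familiar from reducible nonnegative matrices \cite{Rot} and graph-directed fractals \cite{MW,HN}, and we borrow the idea of a triangular decomposition from that theory; see \cite{Tan} for transfer operators on nontransitive shifts. We use no Markov partitions, and we do not assume the existence of an equilibrium state.
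\end{rem}

In view of Theorems \ref{thm:curvature} and \ref{thm:PS}, one would like the construction to converge for every weak expanding foliation, or at least for those whose leaves are all dense. Our last theorem shows that it does not, even within the class of examples arising from dominated splittings that is highlighted in \cite{But}. Here $\mu_{\sigma,x}$ is defined by \eqref{sigma def} with $\varphi=0$ and any admissible metric.

\begin{thm}\label{thm:example}
There is a $C^\infty$ transitive Anosov flow on a closed $6$-manifold, with a dominated splitting $E^{uu}\oplus E^{wu}$ of its unstable bundle, such that the weak expanding foliation tangent to $E^{uu}\oplus E^c$ has the following properties. All of its leaves are dense. There is an $h>0$ such that, for a residual set of points $x$, the measure $\mu_{\sigma,x}$ is locally finite on $\bar\X_x$ if and only if $\sigma>h$, and there are no constants $c_\sigma>0$ for which $c_\sigma\mu_{\sigma,x}$ converges to a nonzero Radon measure as $\sigma\downarrow h$.
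\end{thm}

Margulis measures on expanding foliations of diffeomorphisms have recently been constructed by Buzzi, Shi, Yang and Yang \cite{BSYY}, for one-dimensional leaves under a homogeneous growth hypothesis, and by Humbert \cite{Hum2} on tori. In our example the leaves of $E^{uu}$ are two-dimensional, and different balls in the same leaf grow in incomparable ways.

The paper is organized as follows. Section \ref{sec:curvature} proves Theorem \ref{thm:curvature} and is independent of the rest. Section \ref{sec:systems} studies the action of the flow on systems of leaf measures near a basic set. Section \ref{sec:limit} constructs the limit in Theorem \ref{thm:PS}, and Section \ref{sec:identify} identifies it. Section \ref{sec:example} contains the example.

\section{Curvature of the Leaves}\label{sec:curvature}

\begin{notation}
We write $V\ls W$ if $V\le CW$ for a constant $C$ independent of the points and times involved, and $V\asymp W$ if $V\ls W\ls V$. The leafwise distances are $d^u$ and $d^{cs}$, and $B^u(y,r)$ is an open ball for $d^u$. A measure \emph{charges} a set if it gives the set positive mass.
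\end{notation}

We first average a metric along the flow, with a weight chosen so as to control two derivatives. We then dilate the unstable leaves, as Heintze does for homogeneous spaces \cite{Hei}.

Let $g$ be the restriction to $E^u$ of a smooth metric on $M$, and put $g_s=(f^s)^*g$. For a smooth weight $w\ge0$ set $\hat g=\int w(s)g_s\,ds$. The first two derivatives of $\hat g_t=(f^t)^*\hat g$ at $t=0$ are
\[
\hat g'=-\int w'(s)g_s\,ds,\qquad \hat g''=\int w''(s)g_s\,ds.
\]
Define $\hat g$-symmetric operators on $E^u$ by $S=\frac12\hat g^{-1}\hat g'$ and $R=\frac12\hat g^{-1}\hat g''-S^2$.

\begin{lem}\label{averaging}
For $0<\eta<a$ there is a compactly supported weight for which, at every point, the eigenvalues of $S$ lie in $[a-\eta,A+\eta]$ and those of $R$ lie in $[(a-\eta)^2,(A+\eta)^2]$.
\end{lem}

\begin{proof}
Put $a_1=a-\eta/2$ and $A_1=A+\eta/2$, and fix $\kappa>0$ with $a_1^2-\kappa>(a-\eta)^2$. Choose a smooth function $\beta$ with $0\le\beta''\le\kappa$, with $\beta'=a_1$ near $-\infty$, and with $\beta'=A_1$ near $+\infty$. We first take $w=e^{-2\beta}$. By \eqref{expansion} the three integrals above converge exponentially fast, uniformly on $M$.

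Work at one point, in a basis that is orthonormal for $\hat g$. Then $dP=w(s)g_s\,ds$ is a measure with values in positive matrices whose total mass is the identity, and
\[
S=\int\beta'\,dP,\qquad R=2\int(\beta')^2\,dP-S^2-\int\beta''\,dP.
\]
Thus $a_1\le S\le A_1$. Expanding the inequality $\int(\beta'-S)\,dP\,(\beta'-S)\ge0$ gives $\int(\beta')^2\,dP\ge S^2$. Hence $R\ge S^2-\kappa\ge a_1^2-\kappa$. On the other hand $(\beta')^2\le(a_1+A_1)\beta'-a_1A_1$, so
\[
R\le 2(a_1+A_1)S-2a_1A_1-S^2\le A_1^2 .
\]
The last step holds because this polynomial in $S$ is increasing on $[a_1,A_1]$ and equals $A_1^2$ at $A_1$.

Now multiply $w$ by $\chi(s/T)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$. As $T\to\infty$ the new tensors $\hat g,\hat g',\hat g''$ converge uniformly to the old ones. Any large $T$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curvature}]
Apply Lemma \ref{averaging} with $\eta=\e/2$. Since the weight has compact support, $\hat g$ and $\hat g'$ are uniformly $C^2$ along $\W^u$. Consider the admissible metric that equals $K^2\hat g$ on $E^u$, for a large constant $K$. On $\X_x$ it is the $C^2$ metric $dt^2+K^2\hat g_t$.

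The shape operator of the unstable leaves is $S$, and the sectional curvature of the plane spanned by $\dot f$ and a unit vector $v\in E^u$ is $-\langle Rv,v\rangle$. Neither $S$ nor $R$ depends on $K$. In the new metric the intrinsic curvature tensor of the unstable leaves has norm $O(K^{-2})$, and the covariant derivative of $S$ along them has norm $O(K^{-1})$. By the equations of Gauss and Codazzi, the curvature operator on
\[
\textstyle\bigwedge^2E^{cu}=\bigwedge^2E^u\oplus(E^u\wedge\dot f)
\]
is therefore $-\big(\bigwedge^2S\oplus R\big)+O(K^{-1})$, uniformly on $M$. The eigenvalues of $\bigwedge^2S\oplus R$ lie in $[(a-\eta)^2,(A+\eta)^2]$. Taking $K$ large proves the first assertion.

For the converse, the orbits are gradient lines of the function $t$ on $\X_x$. This gradient has unit length, so the orbits are geodesics. For $v\in E^u$ the field $t\mapsto Df^{-t}v$ is thus a normal Jacobi field, and it is bounded for $t\ge0$. The comparison theorem for stable Jacobi fields \cite{HIH} gives $e^{-A_*t}\|v\|\le\|Df^{-t}v\|\le e^{-a_*t}\|v\|$ for $t\geq0$, as required.
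\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hadamard}]
We argue as in \cite{But}. By Klingenberg's theorem \cite{Kli}, $E^{cu}$ is transverse to the fibers of the unit tangent bundle. The footpoint map from $\X_x$ to the manifold is therefore a local diffeomorphism, and by compactness its derivative and inverse derivative are bounded. As $\X_x$ is complete and simply connected, this map lifts to a biLipschitz diffeomorphism onto the universal cover. Now give $\X_x$ the metric of Theorem \ref{thm:curvature}.
\end{proof}

\section{Systems of Leaf Measures}\label{sec:systems}

In this section and the next two we work in the setting of Theorem \ref{thm:PS}, with $x$ fixed. Replacing $\varphi$ by $\varphi-h$, we assume that critical sets have pressure $0$ and that the other members of $\I$ have negative pressure.

We recall the standard facts that we need \cite{Sma,FH}. There are finitely many basic sets, each locally maximal and transitive. The sets $\W^s(\La)$ partition $M$, and each is the union of the stable leaves through $\La$. The same holds for $\W^u(\La)$, and $\W^s(\La)\cap\W^u(\La)=\La$. The relation $\succ$ is a strict partial order. The center-unstable leaf of any point of $\La$ is dense in $\La$. We also use the counting bounds that follow from specification \cite{Bow,Fra,FH}. For each small $r>0$ there is a constant $C$ such that, for all $t\ge0$,
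\begin{equation}\label{Bowen}
\sum_{z\in E}e^{\Phi_t(z)}\le Ce^{tP(\La)},\qquad \sum_{z\in E'}e^{\Phi_t(z)}\ge C^{-1}e^{tP(\La)},
\end{equation}
whenever $E\subset\La$ is $r$-separated and $E'\subset\La$ is $r$-dense in $\La$ for the metric $\max_{0\le s\le t}d(f^sy,f^sz)$.

Let $\alpha\le1$ be a H\"older exponent of $\varphi$. For $t\ge0$ we have the usual distortion bounds
\begin{equation}\label{distortion}
|\Phi_t(y)-\Phi_t(z)|\ls d^u(f^ty,f^tz)^\alpha,\qquad |\Phi_t(y)-\Phi_t(z)|\ls d^{cs}(y,z)^\alpha,
\end{equation}
each valid when the distance on its right side is at most $1$.

The set $\A=\overline{\W^{cu}(x)}$ is compact, invariant, and a union of unstable leaves. If it meets $\W^s(\La)$, then it meets $\La$ and hence contains $\La$. If it contains $\La$, then $\W^{cu}(x)$ passes close to a point of $\La$ and crosses its local center-stable leaf, so $\La\in\I$. Thus $\I$ is the collection of basic sets in $\A$, and it is closed downward under $\succ$. Local product structure also gives
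\begin{equation}\label{nearby}
\text{a point close enough to $\La$ lies in $\W^s(\La')$ only if $\La\succeq\La'$.}
\end{equation}

We next sort $\I$ into layers. The \emph{depth} of $\La\in\I$ is the largest number of critical sets in a descending chain that starts at $\La$. If $\La\succ\La'$, then the depth of $\La$ is at least that of $\La'$, and it is strictly larger when $\La$ is critical. A \emph{critical layer} is the union of all critical sets of a given depth. Every noncritical member of $\I$ forms a layer by itself. List the layers as $K_1,\dots,K_N$ by increasing depth. Within each depth, put the critical layer first and the others in an order compatible with $\succ$. Then $\La\succ\La'$ implies that $\La$ is in a later layer than $\La'$. There are exactly $k$ critical layers, and the last is the union of the members of $\J$. Let $P_i$ be the pressure of the basic sets in $K_i$.

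The layers form a Morse decomposition of $\A$. Hence there is a continuous function $\ell:\A\to[1,N]$ that equals $i$ on $K_i$ and decreases strictly along all other orbits \cite[Chapter II]{Con}.

Fix $\tau>0$ such that $F=f^\tau$ has a dense forward orbit in each basic set. A residual set of $\tau$ will do. Indeed, a dense forward orbit of the flow visits a given open set at an open unbounded set of times, and the $\tau$ having a multiple in that set of times form an open dense set. By compactness there is $0<\eta<1/4$ such that, for all integers $i$,
\begin{equation}\label{band}
\ell(y)\le i+\tfrac12+\eta\quad\Longrightarrow\quad \ell(Fy)<i+\tfrac12-\eta .
\end{equation}
Let $\{\theta_i\}$ be a Lipschitz partition of unity on $\A$ subordinate to the sets $\{|\ell-i|<\frac12+\eta\}$. Then $\theta_i=1$ where $|\ell-i|\le\frac12-\eta$. From \eqref{band} we obtain
\begin{equation}\label{triangular}
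\theta_i\cdot(\theta_j\circ F)=0\quad(j>i),\qquad \prod_{l=0}^n\theta_i\circ F^l=\theta_i\cdot(\theta_i\circ F^n)\quad(n\ge1).
\end{equation}
For the second identity, note that if $\theta_i$ is positive at $y$ and at $F^ny$, then \eqref{band} forces $|\ell(F^ly)-i|<\frac12-\eta$ for $0<l<n$.

Finally, fix a small $\e>0$. We require that the $10\e$-neighborhoods of the basic sets be disjoint, that $\theta_i=1$ on the $10\e$-neighborhood of $K_i$ in $\A$, and that \eqref{Bowen} hold for $r\le10\e$. We also require that unstable balls of radius $10\e$ lie in product charts, be uniformly biLipschitz to Euclidean balls, and satisfy $d^u\le2d$. A subset $E$ of an unstable leaf is \emph{$t$-separated} if $f^tE$ is $\e/2$-separated for $d^u$. Put $\mathcal N_i=\{y\in\A:|\ell(y)-i|\le3/4\}$.

\begin{lem}\label{counting}
\begin{enumerate}
\item If $E\subset B^u(y,2\e)$ is $t$-separated and both $E$ and $f^tE$ lie in $\mathcal N_i$, then $\sum_{z\in E}e^{\Phi_t(z)}\ls e^{tP_i}$.
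\item If $\La$ is critical, there are finitely many points $p_l\in\La$ such that for each $t\geq0$ there are $t$-separated sets $E_l\subset B^u(p_l,\e)\cap\La$ with $\sum_l\sum_{z\in E_l}e^{\Phi_t(z)}\gs1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that the orbit of $z$ stays within a small distance $\gamma$ of a basic set $\La$ during $[0,t]$. Slide $f^tz$ along its unstable leaf to the local center-stable leaf of a nearby point of $\La$, and pull the result back by $f^{-t}$. Then slide along the center-stable leaf to the local unstable leaf of a point of $\La$ near $z$. The point obtained has its entire orbit within $O(\gamma)$ of $\La$, so it lies in $\La$. It shadows $z$ within $O(\gamma)$ during $[0,t]$, and by \eqref{distortion} its value of $\Phi_t$ differs from $\Phi_t(z)$ by $O(1)$. Fix $\gamma$ so that the shadowing error is less than $\e/8$.

In (1) the orbit segments lie in $\mathcal N_i$, whose maximal invariant set is $K_i$. So there is a uniform $t_0$ such that each segment is within $\gamma$ of a single basic set of $K_i$ during $[t_0,t-t_0]$. We may assume $t>2t_0$. Split $E$ into a bounded number of subsets $E'$ such that all points of $E'$ follow the same basic set, $f^{t_0}E'$ has $d^u$-diameter less than $\e$, and $f^{t-t_0}E'$ is $\e$-separated. The orbits of two points of $E'$ are at $d^u$-distance exactly $\e$ at some time in $[t_0,t-t_0]$. At that time their shadows are at least $\e/4$ apart. The first bound in \eqref{Bowen} now gives (1).

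For (2), choose the $p_l$ so that every point of $\La$ is within $d^{cs}$-distance $\e$ of one of the sets $B^u(p_l,\e)\cap\La$. Let $E_l$ be a maximal $t$-separated subset of that set. The second bound in \eqref{Bowen} applies to $\bigcup_lE_l$ with $r=2\e$.
\end{proof}

We now place systems in a Banach space. A \emph{test function} is a function $\psi$ on an unstable leaf in $\A$, compactly supported in a ball $B^u(y,\e)$, with $|\psi|\le1$ and with $\alpha$-H\"older constant at most $1$. Consider families $v$ of linear functionals, one for each unstable leaf in $\A$, acting on compactly supported $\alpha$-H\"older functions. Let $\B$ be the Banach space of those for which
\[
\|v\|=\sup\{|v(\psi)|:\psi\text{ a test function}\}<\infty .
\]
The positive elements of $\B$ are the systems with uniformly bounded mass on $\e$-balls. For systems, convergence in $\B$ implies convergence on each leaf. The continuous systems form a closed cone in $\B$, which is preserved by multiplication by $\theta_i$.

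For a system $v$ set
\[
\omega(v,\delta)=\sup|v(\psi\circ H^{-1})-v(\psi)|.
\]
Here $\psi$ is a test function supported in $B^u(y,\e)$, and $H$ is a center-stable holonomy from that ball into a leaf of $\A$ that moves points by at most $\delta$ in $d^{cs}$. By compactness of $\A$, a system $v\in\B$ is continuous if and only if $\omega(v,\delta)\to0$ as $\delta\to0$. In that case $y\mapsto v(B^u(y,r))$ is lower semicontinuous, and the same function for closed balls is upper semicontinuous.

\begin{lem}\label{compactness}
A bounded set of systems on which $\omega(\cdot,\delta)\to0$ uniformly is relatively compact in $\B$, and its closure consists of continuous systems.
\end{lem}

\begin{proof}
Given a sequence $v_n$ in the set, pass to a subsequence that converges on the leaves through a countable dense subset of $\A$. Fix $\delta$. Finitely many of these leaves suffice to receive every test function under a holonomy that moves points by at most $\delta$. The transported functions are equicontinuous and have support in a fixed compact set, so $v_n$ converges uniformly on them. Thus $\limsup_{n,n'}\|v_n-v_{n'}\|\le2\sup_n\omega(v_n,\delta)$, and the subsequence is Cauchy.
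\end{proof}

The flow acts on $\B$ by
\[
(\LL^tv)(\psi)=v\big((e^{\Phi_t}\psi)\circ f^{-t}\big).
\]
With our normalization, a system $\nu$ is conformal exactly when $\LL^t\nu=\nu$ for all $t$.

\begin{lem}\label{operator bounds}
There is a function $\delta'$ of $\delta$, tending to $0$ with $\delta$, such that for all $t\ge0$ and small $\delta$,
\[
\|\theta_i\LL^t\theta_iv\|\ls e^{tP_i}\|v\|,\qquad \omega(\theta_i\LL^t\theta_iv,\delta)\ls e^{tP_i}\big(\omega(v,\delta')+(\delta')^\alpha\|v\|\big).
\]
The first bound holds for all $v\in\B$ and the second for all systems $v\in\B$. Moreover each $\LL^t$ is bounded on $\B$ and preserves continuous systems.
\end{lem}

\begin{proof}
Let $\psi$ be a test function supported in $B^u(y,\e)$. Then $(\theta_i\LL^t\theta_iv)(\psi)=v(\Psi)$, where
\[
\Psi(f^tz)=\psi(z)\theta_i(z)\theta_i(f^tz)e^{\Phi_t(z)}.
\]
Let $D$ be the set of $z\in\supp\psi$ with $z,f^tz\in\mathcal N_i$, and let $\{z_j\}$ be a maximal $t$-separated subset of $D$. Choose uniformly Lipschitz functions $\chi_j$, supported in the balls $B_j=B^u(f^tz_j,\e)$, whose sum is $1$ on $f^tD$. Since $f^{-t}$ contracts unstable leaves, \eqref{distortion} shows that $\chi_j\Psi$ is $O(e^{\Phi_t(z_j)})$ times a test function. Summing over $j$ with Lemma \ref{counting}(1) gives the first bound.

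Now let $H$ be a holonomy as in the definition of $\omega$. It extends to $B^u(y,2\e)$, where it moves points by at most some $\delta'$. Then $H_t=f^tHf^{-t}$ is a holonomy defined on every $B_j$, and it also moves points by at most $\delta'$. We have $(\theta_i\LL^t\theta_iv)(\psi\circ H^{-1})=v(\Psi'\circ H_t^{-1})$, where
\[
\Psi'(f^tz)=\psi(z)\theta_i(Hz)\theta_i(f^tHz)e^{\Phi_t(Hz)}.
\]
For small $\delta$ both $\Psi$ and $\Psi'$ vanish off $f^tD$, and $|\Psi'-\Psi|\ls(\delta')^\alpha e^{\Phi_t(z_j)}$ on $B_j$ by \eqref{distortion}. Also
\[
|v((\chi_j\Psi)\circ H_t^{-1})-v(\chi_j\Psi)|\ls e^{\Phi_t(z_j)}\omega(v,\delta').
\]
Summing over $j$ gives the second bound. The last assertion follows from the same argument with $t$ fixed and the cutoffs omitted.
\end{proof}

Put $L=\LL^\tau$ and $T_i=\theta_iL$. By \eqref{triangular},
\begin{equation}\label{blocks}
\theta_iL\theta_j=0\quad(j>i),\qquad T_i^n\theta_i=\theta_iL^n\theta_i\quad(n\ge1).
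\end{equation}
Since $T_i^{n+1}=T_i^n\theta_iL$, Lemma \ref{operator bounds} gives $\|T_i^n\|\ls e^{n\tau P_i}$. For $0<\la<1$ we may thus define
\[
Q_i(\la)=\sum_{n\ge0}\la^nT_i^n .
\]
If $K_i$ is not critical, then $Q_i(\la)$ converges in operator norm to $Q_i(1)$ as $\la\to1$.

We say that a system is \emph{full} on $\La$ if it charges $B^u(p,r)$ for all $p\in\La$ and $r>0$. If the system is also continuous, then for each $r$ the masses of the balls $B^u(y,r)$ are bounded below for $y$ in a neighborhood of $\La$.

\begin{lem}\label{spreading}
Let $\La\subset K_i$, and let $w$ be a continuous system that charges $B^u(p_0,4\e)$ for some $p_0\in\La$. Then for all $p\in\La$ and $r>0$, some $T_i^nw$ charges $B^u(p,r)$. In particular $w$ is full on $\La$ if $T_iw\le w$.
\end{lem}

\begin{proof}
Take a point of $\La$ near $p$ with dense forward $F$-orbit, and slide it along its center-stable leaf. This gives $z\in B^u(p,r/2)\cap\La$ with dense forward $F$-orbit. For suitable large $n$, the point $F^nz$ is so close to $p_0$ that $w$ charges $B^u(F^nz,4\e)$. The preimage of this ball under $F^n$ lies in $B^u(p,r)$, and $\theta_i=1$ on that preimage and on its first $n$ iterates.
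\end{proof}

\begin{prop}\label{Abel}
Let $K_i$ be critical and let $v$ be a continuous system. Then $(1-\la)Q_i(\la)v$ converges in $\B$, as $\la\to1$, to a continuous $T_i$-invariant system $\Pi_iv$. If $\La\subset K_i$ and $\theta_iv$ is nonzero on the unstable leaf of some point of $\La$, then $\Pi_i\theta_iv$ is full on $\La$.
\end{prop}

\begin{proof}
The first assertion is an instance of the mean ergodic theorem. Write $T=T_i$ and $\Pi^\la=(1-\la)Q_i(\la)$. These operators are uniformly bounded, and $\|(1-T)\Pi^\la\|\to0$. By Lemmas \ref{compactness} and \ref{operator bounds}, the systems $\Pi^\la v$ have a continuous cluster point $v_*$ as $\la\to1$, and necessarily $Tv_*=v_*$. Each $v-\Pi^\la v$ lies in the closure of $(1-T)\B$, and hence so does $v-v_*$. On that closure $\Pi^\la$ tends to $0$ strongly. Therefore $\Pi^\la v=v_*+\Pi^\la(v-v_*)\to v_*$.

Now put $w=\theta_iv$, and suppose that $w$ charges a compact subset of $\W^u(p)$ with $p\in\La$. By \eqref{blocks}, $T^nw$ charges $B^u(F^{-n}p,\e)$ for large $n$. By Lemma \ref{spreading} and compactness, some finite sum $w'=\sum_{n<n_1}T^nw$ satisfies $w'(B^u(q,\e/4))\gs1$ for all $q\in\La$.

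Take the sets $E_l$ of Lemma \ref{counting}(2) with $t=n\tau$. For $z\in E_l$ the sets $F^{-n}B^u(F^nz,\e/4)$ are disjoint subsets of $B^u(p_l,2\e)$, and each has $T^nw'$-measure $\gs e^{\Phi_t(z)}$. Hence
\[
\sum_l(T^nw')(B^u(p_l,2\e))\gs1\qquad\text{for all }n.
\]
It follows that $\Pi_iw'=n_1\Pi_iw$ charges one of the balls $B^u(p_l,4\e)$. This system is $T$-invariant, so it is full on $\La$ by Lemma \ref{spreading}.
\end{proof}

\section{Construction of the Limit}\label{sec:limit}

Let $m$ be the system of Riemannian volumes on unstable leaves. Since the metric is admissible,
\begin{equation}\label{Fubini}
\int\psi\,d\mu_{\sigma,x}=\int_\R e^{-\sigma t}(\LL^tm)(\psi(\cdot,t))\,dt .
\end{equation}
We are thus led to study
\[
U(\sigma)=\int_0^\infty e^{-\sigma t}\LL^tm\,dt .
\]

\begin{prop}\label{limit}
We have $U(\sigma)\in\B$ for all $\sigma>0$. As $\sigma\downarrow0$, the systems $\sigma^kU(\sigma)$ converge in $\B$ to a continuous conformal system $\Theta$. It is carried by $\bigcup_{\La\in\J}\W^s(\La)$ and is full on each $\La\in\J$.
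\end{prop}

\begin{proof}
\emph{Convergence.} The system $m_0=\int_0^\tau\LL^tm\,dt$ has a positive continuous density with respect to $m$, so it is continuous. Put $\la=e^{-\sigma\tau}$ and $V=\sum_{n\ge0}\la^nL^nm_0$. Then $\la V\le U(\sigma)\le V$, so it suffices to prove that $(1-\la)^kV$ converges.

Write $V_i=\theta_iV$ and $V_{<i}=\sum_{j<i}V_j$. As power series in $\la$ we have $V=m_0+\la LV$. By \eqref{blocks} this gives $V_i=\la T_iV_i+\theta_i(m_0+\la LV_{<i})$, that is,
\begin{equation}\label{recursion}
V_i=Q_i(\la)\,\theta_i\,(m_0+\la LV_{<i}).
\end{equation}
By induction on $i$, each $V_i$ converges in $\B$ for $\la<1$.

Let $\kappa_i$ be the number of critical layers among $K_1,\dots,K_i$. We claim that the limit
\[
Y_i=\lim_{\la\to1}(1-\la)^{\kappa_i}(V_1+\dots+V_i)
\]
exists and is a continuous system. Start from $Y_0=0$ and $\kappa_0=0$, and assume the claim for $i-1$. Then $(1-\la)^{\kappa_{i-1}}(m_0+\la LV_{<i})$ converges to the continuous system
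\[
w_i=\begin{cases}m_0+LY_{i-1}&\text{if }\kappa_{i-1}=0,\\ LY_{i-1}&\text{otherwise.}\end{cases}
\]
If $K_i$ is not critical, \eqref{recursion} gives $Y_i=Y_{i-1}+Q_i(1)\theta_iw_i$. If $K_i$ is critical, then Proposition \ref{Abel} and the uniform bound on $(1-\la)Q_i(\la)$ give $Y_i=\Pi_i\theta_iw_i$. This proves the claim.

Since $\kappa_N=k$, we obtain $\sigma^kU(\sigma)\to\Theta:=\tau^{-k}Y_N$. For $t\geq0$ we have
\[
e^{-\sigma t}\LL^tU(\sigma)=U(\sigma)-\int_0^te^{-\sigma s}\LL^sm\,ds.
\]
As $k\ge1$, it follows that $\LL^t\Theta=\Theta$.

\emph{Positivity.} We show by induction on the depth that $Y_i$ is full on every critical set $\La\subset K_i$. By Proposition \ref{Abel} it is enough to show that $\theta_iw_i$ is nonzero on the unstable leaf of a point of $\La$. This is clear at depth $1$, where $w_i\ge m_0$.

At greater depth, there is a critical set $\La'\prec\La$ in the preceding critical layer $K_{i'}$. The system $Y_{i-1}\ge Y_{i'}$ is full on $\La'$. On the forward invariant open set $O=\{\ell<i-\frac12-\eta\}$ we have $V=V_{<i}$. Since $\kappa_{i-1}\ge1$, the identity $V=m_0+\la LV$ gives $Y_{i-1}=LY_{i-1}$ on $O$.

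Choose $y\in\W^u(\La)\cap\W^s(\La')$ with $\ell(y)=i-\frac12+\eta$. Then $\theta_i(y)=1$, and $Fy\in O$ by \eqref{band}. For large $n$ the point $F^ny$ is close to $\La'$, so $Y_{i-1}$ charges $B^u(F^ny,\e)$. Pulling back, we see that $Y_{i-1}$ charges every unstable ball around $Fy$. Hence $\theta_iw_i=\theta_iLY_{i-1}$ is nonzero on $\W^u(y)$, which is the leaf of a point of $\La$. This completes the induction. If $K_{i_*}$ is the last critical layer, then $Y_N\ge Y_{i_*}$, so $\Theta$ is full on each member of $\J$.

\emph{Support.} For $j<i_*$ we have $\kappa_j<k$, and so $\theta_j\Theta=0$. Thus $\Theta$ vanishes near $K_j$, and by conformality it vanishes on $\W^s(K_j)$. For $j>i_*$ the layer $K_j$ is not critical, and
\[
\Big(\prod_{l<n}\theta_j\circ F^l\Big)\Theta=T_j^n\Theta\to0 .
\]
So $\Theta$ vanishes on the set of points whose forward $F$-orbit stays in $\{\theta_j=1\}$. The preimages of that set cover $\W^s(K_j)\cap\A$. Hence $\Theta$ is carried by $\W^s(K_{i_*})$.
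\end{proof}

\section{Conformal Systems and Hausdorff Measure}\label{sec:identify}

\begin{lem}\label{uniqueness}
Let $\La$ be critical. Any two nonzero continuous conformal systems carried by $\W^s(\La)$ are proportional.
\end{lem}

\begin{proof}
Let $\Gamma$ be the set of points of $\A$ whose forward orbit stays in the closed $\e$-neighborhood of $\La$. It is compact, the sets $f^t\Gamma$ converge uniformly to $\La$, and the sets $f^{-t}\Gamma$ exhaust $\W^s(\La)\cap\A$.

Let $\nu$ be a system as in the statement, and let $D$ be a compact subset of $\Gamma\cap B^u(y,\e)$ for some $y$. Let $E_t$ be a maximal $t$-separated subset of $D$, and put $Z_t=\sum_{z\in E_t}e^{\Phi_t(z)}$. By Lemma \ref{counting}(1), $Z_t\ls1$. For $z\in E_t$, the sets $f^{-t}B^u(f^tz,\e)$ cover $D$. The sets $f^{-t}B^u(f^tz,\e/4)$ are disjoint and lie in the $\e e^{-at}$-neighborhood $D_t$ of $D$ in its leaf. Conformality and \eqref{distortion} give
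\begin{equation}\label{two bounds}
\nu(D)\ls Z_t\sup_{q\in f^t\Gamma}\nu(B^u(q,\e)),\qquad \nu(D_t)\gs Z_t\inf_{q\in f^t\Gamma}\nu(B^u(q,\e/4)).
\end{equation}

Suppose that $\nu$ charged no ball $B^u(p,4\e)$ with $p\in\La$. The supremum in \eqref{two bounds} would tend to $0$ by upper semicontinuity. Then $\nu$ would vanish on $\Gamma$, and hence everywhere. So $\nu$ is full on $\La$ by Lemma \ref{spreading}, and the infimum in \eqref{two bounds} is bounded below for large $t$.

If $\nu'$ is a second such system, \eqref{two bounds} now gives $\nu'(D)\le C\nu(D_t)$ for large $t$, with $C$ independent of $D$. Letting $t\to\infty$ shows that $\nu'\le C\nu$ on $\Gamma$, and by conformality on all of $\A$. Thus any nonzero system of this kind dominates a positive multiple of any other.

Finally, let $c$ be the largest number with $\nu'\ge c\nu$. If $\nu'-c\nu$ were nonzero, it would be a system of the same kind and would dominate a positive multiple of $\nu$. This contradicts the choice of $c$.
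\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PS}]
For $\La\in\J$ let $\nu_\La$ be the restriction of $\Theta$ to $\W^s(\La)$. These systems are conformal, and their sum is $\Theta$. The members of $\J$ are pairwise incomparable, so \eqref{nearby} shows that $\nu_\La=\Theta$ near $\La$. In particular $\nu_\La$ is full on $\La$.

Let $0\le\chi\le1$ be a continuous cutoff that equals $1$ near $\La$ and is supported where $\nu_\La=\Theta$. The continuous systems $(\chi\circ F^n)\Theta=(\chi\circ F^n)\nu_\La$ are at most $\nu_\La$ and converge to it on every leaf. So the $\nu_\La$-integral of a nonnegative continuous function over a plaque is a lower semicontinuous function of the plaque. The sum of these functions over $\La\in\J$ is continuous, and therefore each of them is continuous. Together with Lemma \ref{uniqueness} this proves (1).

The leaf $\W^u(x)$ contains a point $y\in\W^s(\La)$, and $\nu_\La$ charges $B^u(f^ty,\e)$ for large $t$. By conformality, $\nu_\La$ is nonzero on $\W^u(x)$.

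Let $\psi$ be continuous with compact support in $\bar\X_x$. In \eqref{Fubini}, any bounded range of $t$ contributes $O(1)$, while $\psi(\cdot,t)\to\psi(\cdot,\infty)$ uniformly with supports in a fixed compact set. Proposition \ref{limit} therefore gives
\[
\sigma^k\int\psi\,d\mu_{\sigma,x}\to\Theta(\psi(\cdot,\infty)).
\]
This is the asserted convergence. The same proposition shows that $\mu_{\sigma,x}$ is locally finite for $\sigma>0$. Since the limit is nonzero and $k\ge1$, monotonicity in $\sigma$ shows that it is not locally finite for $\sigma\le0$.

For (2) we undo the normalization of $\varphi$. Conformality now reads $\nu(f^tE)=e^{ht}\nu(E)$. The measures $\HH$ have this property, because $f^t$ multiplies $\rho$ by $e^{at}$. Unit balls for $\rho$ and for $d^u$ coincide, so
\begin{equation}\label{scaling}
\nu_\La(B_\rho(y,e^{-at}))=e^{-ht}\nu_\La(B^u(f^ty,1)).
\end{equation}
For $y\in\W^s(\La)\cap\A$ and $t$ large, the last factor lies between two positive constants that do not depend on $y$. The density theorems for Hausdorff measure \cite[2.10.19]{Fed} give $\HH\asymp\nu_\La$ on $\W^s(\La)$. Thus the restriction of $\HH$ to $\W^s(\La)$ is a nonzero conformal system in $\B$.

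It remains to check that this system is continuous. We argue as in \cite[Lemma 5.1]{But}. Let $H$ be a holonomy that moves points by at most $\delta$, and suppose that $\rho(y,z)=e^{-at}$ with $t$ large. The points $f^ty$ and $f^tz$ are at distance $1$, and $f^tHf^{-t}$ also moves points by at most $\delta$. By compactness, $f^tHy$ and $f^tHz$ are at distance $1+o(1)$ as $\delta\to0$. Hence $H$ is locally $(1+o(1))$-biLipschitz for $\rho$, and it changes $\HH$ by a factor $1+o(1)$. Since $H$ also preserves $\W^s(\La)$, the system is continuous. Lemma \ref{uniqueness} now gives (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ahlfors}]
Suppose that the critical members of $\I$ are the minimal ones. Then $k=1$, and $\J$ consists of all the minimal members. Every unstable leaf in $\A$ meets the stable set of one of them, so $\Theta$ is nonzero on every such leaf. By semicontinuity and compactness there is an $r_0$ with $\Theta(B_\rho(y,r_0))\asymp1$ for all $y\in\A$. Scaling as in \eqref{scaling} gives $\Theta(B_\rho(y,r))\asymp r^{h/a}$ for all $r>0$.

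Conversely, suppose that $\rho$ is Ahlfors $Q$-regular on $\W^u(x)$. A maximal $e^{-at}$-separated subset of a fixed $\rho$-ball $B$ has $\asymp e^{aQt}$ points for $t\ge0$. Hence $m(f^tB)\asymp e^{aQt}$, and
\[
\mu_{\sigma,x}(B\times[0,\infty))\asymp(\sigma-aQ)^{-1}\qquad(\sigma>aQ),
\]
with constants depending on $B$. By Theorem \ref{thm:PS} we have $h=aQ$ and $k=1$, and the limit has full support in $\W^u(x)$. A minimal member of $\I$ has an open stable set by \eqref{nearby}, so it must be critical. Every other member lies above a minimal one, so it cannot be critical, because $k=1$.

For a transitive flow the criterion holds in both directions of time. If the flow is not transitive, then two basic sets are comparable, since otherwise the sets $\W^s(\La)$ would all be open and would disconnect $M$. So there are $\La\succ\La'$ with $\La$ maximal and $\La'$ minimal. Regularity of an unstable leaf through $\La$ forces the entropy of $\La$ to be smaller than that of $\La'$. Regularity of a stable leaf through $\La'$ forces the opposite inequality.
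\end{proof}

\section{A Divergent Example}\label{sec:example}

We will build a suspension flow in which a leaf grows fastest along the orbits that stay near one invariant torus. A Diophantine estimate prevents two different parts of a leaf from doing this at the same time. Consider the matrices
\[
B_0=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad B=\begin{pmatrix}2&1&0\\1&2&1\\0&1&1\end{pmatrix}.
\]
Let $e_0$ be an expanding eigenvector of $B_0$, with eigenvalue $\la_0\approx2.62$. The characteristic polynomial $X^3-5X^2+6X-1$ of $B$ is irreducible, with roots $\la_1\approx3.25$, $\la_2\approx1.55$ and $\la_3\approx0.20$. Let $e_1,e_2,e_3$ be corresponding eigenvectors. Write $|\cdot|$ for the maximum norm in this basis and $\pi$ for the $e_2$-coordinate.

Each line $\R e_j$ is dense in its torus. Up to fixed factors, the three coordinates of a nonzero $\mathbf n\in\Z^3$ are the conjugates of a nonzero algebraic integer. This gives Liouville's inequality
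\begin{equation}\label{Liouville}
|\pi(\mathbf n)|\gs|\mathbf n|^{-2}.
\end{equation}

Let $\Omega=\{|z|<\delta\}$, where $\delta$ is so small that $10\la_1\delta$ is less than $1$ and less than the distance from $\Omega$ to its other integer translates. We also regard $\Omega$ as a subset of $\T^3$. Fix a smooth function $g:\T^3\to[0,1]$ with $g(0)=0$ and $g=1$ off $\Omega$. Let $f^t$ be the suspension flow of $B_0\times B$ on $\T^2\times\T^3$ with roof function
\[
r(p,y)=r(y)=1+Rg(y),
\]
where the large constant $R$ will be chosen below.

This is a smooth transitive Anosov flow. Since $\min(\la_0,\la_1)>\la_2$, its unstable bundle has a dominated splitting in which $E^{uu}$ corresponds to the plane spanned by $e_0$ and $e_1$. The foliation tangent to $E^{uu}\oplus E^c$ is the suspension of the linear foliation by these planes, so its leaves are dense. The strong unstable leaf through $x=((p,y),0)$ is the smooth graph
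\[
\{((p+\xi e_0,y+\zeta e_1),u(\zeta))\},\qquad u(\zeta)=\sum_{l\ge1}\big(r(B^{-l}y)-r(B^{-l}(y+\zeta e_1))\big).
\]

We use coordinates $(\xi,\zeta,s)$ on $\X_x$, where $s$ is the suspension coordinate. Then $t=s-u(\zeta)$. Between the $n$th and $(n+1)$st returns to the base, the volume is comparable to $(\la_0\la_1)^n\,d\xi\,d\zeta\,ds$. So, for compact intervals $D_0$ and $D$, and for $\sigma$ in a bounded subset of $(0,\infty)$,
\begin{equation}\label{series}
\mu_{\sigma,x}(D_0\times D\times[s_0,\infty))\asymp G(y,D,\sigma):=\sum_{n\ge0}(\la_0\la_1)^n\int_De^{-\sigma\sum_{l=1}^nr(B^l(y+\zeta e_1))}\,d\zeta .
\end{equation}
The implied constants do not depend on $\sigma$.

Put $h=\log\la_0$ and $q=e^{-hR}$. Let $N_n(y)$ be the number of $1\le l\le n$ with $B^ly\notin\Omega$. For $\sigma\ge h$, the $n$th term of $G$ is at most $e^{-(\sigma-h)n}Z_n(y,D)$, where
\[
Z_n(y,D)=\la_1^n\int_Dq^{N_n(y+\zeta e_1)}\,d\zeta .
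\]

\begin{lem}\label{gap}
There is a constant $c\ge1$ with the following property. Let $1\le j\le j'$, and let $z\in\R^3\setminus\Omega$ satisfy $|z|\le\la_1^{2j}$ and $|\pi z|\le\delta\la_2^{j-j'}$. If $B^lz\in\Omega+\Z^3$ for $0\le l\le j'-j$, then $j'\le cj$.
\end{lem}

\begin{proof}
Write $z=\mathbf n+z_0$ with $\mathbf n\ne0$ and $z_0\in\Omega$. The set $B\Omega$ meets no other translate of $\Omega$, so $B^lz_0\in\Omega$ for $l\le j'-j$. Hence $|\pi z_0|\le\delta\la_2^{j-j'}$. By \eqref{Liouville} we get $\la_1^{-4j}\ls|\pi\mathbf n|\le2\delta\la_2^{j-j'}$, and the claim follows.
\end{proof}

\begin{prop}\label{frozen}
If $R$ is large enough, then for each compact interval $D$ the numbers $Z_n(y,D)$ are bounded uniformly in $y$ and $n$. If moreover $y\in\R e_3$ and $0\notin D$, then $Z_n(y,D)=O(n^{-2})$.
\end{prop}

\begin{proof}
We organize the integral as a tree. Its vertices are segments in $\T^3$ that are parallel to $e_1$ and have length at most $2\delta$. For a vertex $I$, the set $B(I)\cap\Omega$ is empty or a single segment, which we call the \emph{good} child of $I$. We cut the rest of $B(I)$ into at most six \emph{bad} children.

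The \emph{weight} of a descendant of $I$ is $q^b$, where $b$ is the number of bad vertices on the path from $I$ to it, not counting $I$. Let $W_n(I)$ be the total weight of the descendants at depth $n$. We may assume that $D$ has length at most $2\delta$, and then
\[
Z_n(y,D)\le2\delta\,W_n(y+De_1).
\]
Let $\len(I)\in[0,\infty]$ be the number of successive good generations below $I$.

Call a family of descendants of $I$ \emph{$n$-restless} if, whenever a line of their descendants is good at all depths from $j$ to $j'\le n$, we have $j'\le cj$. Depths are measured from $I$.

We claim that if $\len(I)\ge n$, then the bad children of $I$ form an $n$-restless family. Lift $B(I)$ to $\R^3$ so that the good child lies in $\Omega$. A point of the good child stays in $\Omega$ for $n-1$ more iterates, so $|\pi|\le\delta\la_2^{1-n}$ on all of $B(I)$. A point $y'$ of a bad child has an $e_1$-coordinate of modulus between $\delta$ and $1$. If $y'$ follows a line that is good from depth $j$ to depth $j'\le n$, then Lemma \ref{gap} applies to $z=B^{j-1}y'$. This proves the claim.

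Let $S_n$ be the supremum, over all $I$ with $\len(I)\ge n$, of the part of $W_n(I)$ that comes from paths beginning with a bad child. Put $\gamma=6q$ and $c_1=3c$. Choose $R$ so large that
\[
\gamma+8\gamma c_1^2\sum_{n\ge1}n^{-2}\le c_1^{-2}.
\]
We prove by induction that $S_n\le4\gamma c_1^2n^{-2}$. Assume this for all indices less than $n$. For any vertex $J$ and any $l<n$, sorting paths by their first bad vertex gives
\begin{align}
W_l(J)&\le1+\sum_{i\le l}S_i\le2&&\text{if }l\le\len(J),\label{stay}\\
W_{l+1}(J)&\le\gamma+(1+\gamma)\sum_{i\le l}S_i\le c_1^{-2}&&\text{if }l=\len(J).\label{leave}
\end{align}

Consider an $n$-restless family at depth $j_0$, with $1\le j_0\le n$ and total weight $w$. We show that its descendants at depth $n$ have total weight at most
\begin{equation}\label{decay}
4wc_1^2(j_0/n)^2 .
\end{equation}
Starting from the family, repeatedly replace a vertex $J$ at depth $j$ by its descendants at depth $j+\len(J)+1$, provided that this depth is at most $n$. Otherwise stop at $J$. Restlessness gives $\min\{n,j+\len(J)\}\le c(j+1)$. So a replacement multiplies the depth by at most $c_1$, and we can stop only when $n\le c_1j$.

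By \eqref{leave}, the vertices produced by $i$ replacements have total weight at most $c_1^{-2i}w$. We can stop at one of them only if $c_1^{i+1}j_0\ge n$. By \eqref{stay}, passing from a stopped vertex to depth $n$ multiplies its weight by at most $2$. Summing the geometric series over these $i$ gives \eqref{decay}. Taking $j_0=1$ and $w\le\gamma$ completes the induction.

Thus \eqref{stay} and \eqref{leave} hold for all $l$. If $n>l=\len(I)$, then $W_n(I)\le c_1^{-2}\sup_JW_{n-l-1}(J)$. Together with \eqref{stay} this gives $W_n\le2$ for all $n$, which is the first assertion.

Finally, let $y\in\R e_3$ and $0\notin D$. There is a $j_0$ such that, for $j\ge j_0$ and $\zeta\in D$, the point $z=B^j(y+\zeta e_1)\in\R^3$ satisfies $z\notin\Omega$, $|z|\le\la_1^{2j}$ and $\pi z=0$. By Lemma \ref{gap}, the descendants of $y+De_1$ at depth $j_0$ are $n$-restless for every $n$. The second assertion follows from \eqref{decay}.
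\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Proposition \ref{frozen}, for $\sigma>h$ the series $G(y,D,\sigma)$ converges uniformly in $y$. It is therefore finite and continuous in $y$. If $y\in\R e_3$ and $0\notin D$, it stays bounded as $\sigma\downarrow h$.

Suppose instead that $y\in\R e_3$ and that $0$ is an interior point of $D$. For $|\zeta|\le\la_1^{-n}$, the sum $\sum_{l=1}^ng(B^l(y+\zeta e_1))$ is bounded independently of $n$, because $g$ is Lipschitz and $g(0)=0$. So the $n$th term of $G$ is $\gs e^{-(\sigma-h)n}$, and $G(y,D,\sigma)\to\infty$ as $\sigma\downarrow h$.

Let $D$ and $D'$ be disjoint compact intervals, and let $n\ge1$. The set of $y\in\T^3$ such that
\[
G(y,D,\sigma)>n\,G(y,D',\sigma)\quad\text{for some }\sigma\in(h,h+1/n)
\]
is open. By the two preceding paragraphs it contains the dense line $\R e_3-\zeta_0e_1$, where $\zeta_0$ is any interior point of $D$. Baire's theorem gives a residual set of $y$ for which
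\begin{equation}\label{oscillation}
\limsup_{\sigma\downarrow h}\frac{G(y,D,\sigma)}{G(y,D',\sigma)}=\infty
\end{equation}
for all disjoint compact intervals $D,D'$ with rational endpoints.

The points $((p,y),s)$ with $y$ in this set and $0\le s<r(y)$ form a residual subset of $M$. Moving the base point along its orbit only multiplies $\mu_{\sigma,x}$ by a constant, so we may take $x=((p,y),0)$. The denominator in \eqref{oscillation} is at least the length of $D'$, so $G(y,D,h)=\infty$. By \eqref{series}, $\mu_{\sigma,x}$ is locally finite exactly when $\sigma>h$.

Suppose that $c_\sigma\mu_{\sigma,x}$ converged to a nonzero Radon measure. The limit would charge the interior of a set $\mathcal C'=D_0\times D'\times[s_0,\infty]$, where $D'$ has rational endpoints. Choose such an interval $D$ disjoint from $D'$, and let $\mathcal C=D_0\times D\times[s_0,\infty]$, which is compact. Then $c_\sigma\mu_{\sigma,x}(\mathcal C')$ would stay bounded below as $\sigma\downarrow h$, while $c_\sigma\mu_{\sigma,x}(\mathcal C)$ would stay bounded above. By \eqref{series} this contradicts \eqref{oscillation}.
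\end{proof}

\end{document}
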